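\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}

\title{$V$ and heavy flavour production: the uncancelled soft divergence of the massive scheme to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross sections with two massive incoming quarks contain a soft divergence that fails to cancel from NNLO onwards. We derive its leading high-energy logarithms at every loop order, in closed form. Each order is suppressed by $m^4/\hat s^2$, so one subtraction defines a finite massive five flavour scheme without affecting the $m^2/\hat s$ corrections. The sum of the series is less suppressed, and falls as $(m^2/\hat s)^{2-\sqrt{2\alpha_sC_A/\pi}}$. The method reproduces the known two-loop divergence, and the leading logarithms of the first power correction to the cusp anomalous dimension through three loops.
\end{abstract}

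When a vector or Higgs boson is produced from heavy quarks of mass $m$, one would like both to resum logarithms of $m$ in a PDF and to keep powers of $m$ in the matrix elements. The massive five flavour scheme~\cite{KN} does so by treating the incoming quarks as massive. At NLO it coincides with FONLL with a parametrised $b$-PDF~\cite{FGN}. The obstacle at higher orders is an uncancelled soft divergence, and the review~\cite{Nap} left open how serious it is.

Let $v_1,v_2$ be the four-velocities of the incoming quarks, and set
\begin{equation}
\cosh\beta=v_1\cdot v_2,\qquad x=e^{-\beta}\simeq m^2/\hat s .
\end{equation}
For colour-singlet production in $d=4-2\epsilon$ dimensions, the divergence is~\cite{DFT,DGHS,CMNT}
\begin{equation}\label{eq:dft}
d\sigma_{\rm NNLO}=-\frac{\alpha_s^2C_AC_F}{2\epsilon}\,(\beta\coth\beta-1)(\coth\beta-1)\,d\sigma_{\rm LO}+\text{finite}.
\end{equation}
It was traced to Coulomb phases, and its iteration was studied, in Ref.~\cite{CCM}. It is absent at leading power in $m$ to all orders~\cite{FGT}, and higher-twist factorisation~\cite{BRS,QS} suggests that the factor $x^2$ of Eq.~(\ref{eq:dft}) persists. We know of no published calculation of the new divergences that arise at higher loops. We will see that they are enhanced by powers of $\alpha_s\beta^2$, which is not small at the LHC.

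We first identify the quantity to be computed. At momenta far below $m$, the quarks are Wilson lines running from the infinite past to the hard vertex. If the observable does not resolve such radiation, final-state interactions cancel by unitarity. The radiation can then only change the colour density matrix $\rho$ with which the pair reaches the vertex. Unitarity also gives ${\rm Tr}\,\rho=1$, and there are just two colour invariants, so
\begin{equation}\label{eq:fact}
\rho=\frac{1-r\,T_1\cdot T_2}{N_c^2},\qquad d\sigma=d\sigma_1+r\,d\sigma_T .
\end{equation}
Here $d\sigma_1$ and $d\sigma_T$ are the finite hard cross sections contracted with $1/N_c^2$ and $-T_1\cdot T_2/N_c^2$. For singlet production, $d\sigma_T=C_F\,d\sigma_1$ at Born level.

The point where the lines of the amplitude and of its conjugate meet renormalises as a colour matrix~\cite{BNS}. Since the trace is preserved, the $\overline{\rm MS}$ evolution has only two entries,
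\begin{equation}\label{eq:rg}
\frac{dr}{d\ln\mu}=\gamma-\lambda\,r .
\end{equation}
At one loop, $\lambda$ is the adjoint cusp anomalous dimension, so $\lambda\simeq\lambda_1\alpha_s$ with $\lambda_1=C_A\beta/\pi$. Colour averaging sets $r=0$ in the infinite past. Using $d\alpha_s/d\ln\mu=-2\epsilon\alpha_s$, which suffices for the leading logarithms, all uncancelled poles are then given by
\begin{equation}\label{eq:poles}
r=-\frac1{2\epsilon}\int_0^{\alpha_s}\frac{d\alpha}{\alpha}\,\gamma(\alpha)\,e^{\lambda_1(\alpha_s-\alpha)/2\epsilon}.
\end{equation}
Eq.~(\ref{eq:dft}) is the statement that $\gamma\simeq4\alpha_s^2C_A\beta x^2$ at two loops and large $\beta$.

Our result is the leading logarithm of $\gamma$ at every order:
\begin{equation}\label{eq:main}
\gamma=4\alpha_s^2C_A\,\beta x^2\,\Phi(\zeta),\qquad
\Phi(\zeta)=\sum_{k\ge0}\frac{h_k\,\zeta^k}{(k+1)!},\qquad
\zeta=\frac{\alpha_sC_A\beta^2}{2\pi},
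\end{equation}
where the $h_k$ are generated by
\begin{equation}\label{eq:H}
H(b)=\sum_{k\ge0}h_k\,b^{k-1}=\frac{2}{\sin^2\varphi}+\frac{\varphi}{\sin\varphi\cos\varphi},\qquad \cos\varphi=e^{-b}.
\end{equation}
Explicitly,
\begin{equation}\label{eq:series}
\Phi=1+\zeta+\frac{5}{18}\zeta^2+\frac{1}{30}\zeta^3+\frac{3}{1400}\zeta^4+\frac{1}{11340}\zeta^5+\dots
\end{equation}
The $n$-loop term is proportional to $x^2\beta^{2n-3}$, with corrections of order $x^2\beta^{2n-4}$.

The derivation is an analysis of leading regions, as is usual for double logarithms. It takes as given the standard soft and collinear factorisation of those regions, including the cancellation of Glauber exchange in inclusive sums~\cite{CSS}. We borrow the light-ray operator technique from Ref.~\cite{BB}, and the expansion in field insertions on null lines from Ref.~\cite{AGMSV}. Ordered ladders and Sudakov factors from a change of eikonal charge are familiar from Refs.~\cite{KL,LP}. Extracting $\overline{\rm MS}$ kernels from a resummed $d$-dimensional expression follows the idea of Ref.~\cite{Vogt}. Throughout, $\beta$ and $1/\epsilon$ count as logarithms of the same size, and factors $1+O(\epsilon)$ are dropped.

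We start with the kinematics. Choose null vectors with $2n\cdot\bar n=e^\beta$, such that
\begin{equation}
v_1=n+x\bar n,\qquad v_2=\bar n+xn .
\end{equation}
Consider a gluon joining the points at proper times $u=e^U$ and $w=e^V$ before the vertex, on lines 1 and 2. The integration is logarithmic in the strip $|U-V|<\beta$. There the squared separation, which is also the squared transverse size of the gluon, is $e^\beta uw$. For a cusp with Casimir $C$, such an eikonal gluon has weight
\begin{equation}\label{eq:eik}
-C\,a(U,V)\,dU\,dV,\qquad a(U,V)=\frac{\alpha_0}{2\pi}\,e^{\epsilon(U+V+\beta)},
\end{equation}
where $\alpha_0$ is the bare coupling.

Next comes the power counting. Line 1, its conjugate and the radiation collinear to them can be expanded in light-ray operators along $n$. Each unit of collinear twist costs the ratio of transverse sizes $u/(e^\beta uw)^{1/2}=(xu/w)^{1/2}$. On side 2 it costs $(xw/u)^{1/2}$. Twists $\tau_1,\tau_2$ therefore contribute at most $x^{\min(\tau_1,\tau_2)}$ anywhere in the strip.

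Because of the colour average, each side is neutral at large distance. To contribute to $r$ it must be an octet at the vertex, so its light-ray operator must be an octet. The twist-zero operator is the identity, which is a singlet. The twist-one operators are the transverse field $F_{in}$ and a single quark field, and neither is invariant under transverse rotations. Hence $\tau_1,\tau_2\ge2$, and $r=O(x^2)$ up to logarithms at every order. Twists above two contribute at this power only on the edges of the strip, where we will use the exact fields.

At twist two, transverse rotations, reflections and the equations of motion leave the operators $F_{n\bar n}$, $F_{in}F_{in}$ and $\bar\psi\,\gamma\!\cdot\!n\,\psi$. We show below that the last two are subleading. For the first we define
\begin{equation}
E(U)=g\,u^2F_{n\bar n}(-un),\qquad \bar E(V)=g\,w^2F_{n\bar n}(-w\bar n),
\end{equation}
with Wilson lines to the vertex understood. The longitudinal electric field has the free correlator $1/(\pi^2y^4)$ at separation $y$ in the collision plane, so
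\begin{equation}\label{eq:prop}
\langle E^c(U)\,\bar E^{c'}(V)\rangle=2a(U,V)\,\delta^{cc'} .
\end{equation}
Line 1 differs from the null ray by a thin surface of area element $xu\,du$. By Stokes' theorem this gives the insertion $ix\int dU\,T_1\cdot E(U)$, and likewise for line 2 with the opposite orientation. Contracting the two gives the weight $x^2\,T_1\cdot T_2\,2a\,dU\,dV$.

We now compute how $E$ evolves. In background Feynman gauge and Euclidean notation, the quantum field $\mathcal A$ has the propagator~\cite{BB}
\begin{equation}
\langle\mathcal A_\mu(y)\mathcal A_\nu(y')\rangle=\int_0^\infty\!\frac{dt\;e^{-(y-y')^2/4t}}{(4\pi t)^{2-\epsilon}}
\Big[\delta_{\mu\nu}-2igt\int_0^1\! dz\,F_{\mu\nu}(zy+\bar zy')+\dots\Big],
\end{equation}
with $\bar z=1-z$ and parallel transport understood. The omitted terms are quadratic in the field, proportional to $D^\mu F_{\mu\nu}$, or of higher order in $t$.

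The fluctuation of $F_{n\bar n}$ is $D_n\mathcal A_{\bar n}-D_{\bar n}\mathcal A_n$, and we contract it with $\mathcal A_n$ at a point $u'<u$ on the Wilson line. To linear order in the background, $\langle\mathcal A_n\mathcal A_n\rangle=0$, so only the first term contributes. Writing $F(u)=F_{n\bar n}(-un)$, the correction is
\begin{align}
\Delta F(u)&=-\frac{\alpha_0C_L}{2\pi}\int\frac{dt}{t^{1-\epsilon}}\int_0^udu'\,\frac{\partial}{\partial u}\int_0^1dz\,F(zu+\bar zu')\nonumber\\
&=\frac{\alpha_0C_L}{2\pi}\int\frac{dt}{t^{1-\epsilon}}\int_0^1dz\,\frac{z}{1-z}\,\big[F(zu)-F(u)\big].\label{eq:kernel}
\end{align}
If $C_{\rm in}$ and $C_{\rm out}$ are the Casimirs of the line inside and outside the insertion, the colour factor is
\begin{equation}
C_L=\tfrac12\,(C_{\rm in}+C_A-C_{\rm out}).
\end{equation}
The other contractions give no logarithm in the position of the field. Those that are doubly logarithmic multiply $F(u)$, and belong to the eikonal factor discussed below.

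By Eq.~(\ref{eq:prop}), the background falls as $1/u^2$. The region $z\ll1$ of Eq.~(\ref{eq:kernel}) is thus logarithmic. The quantum gluon has transverse size squared $t$ and travels a distance $u$, so its extent $w$ along $\bar n$ is given by $t=e^\beta uw$. The leading term is then
\begin{equation}\label{eq:step}
\Delta E(U)=C_L\int dV\,a(U,V)\int^{U}dU'\,E(U') .
\end{equation}
The expansion in $t$ requires $w$ to be shorter than the scale on which the background varies along $\bar n$. Successive steps are therefore ordered in $V$.

We call each step a link. Using Eq.~(\ref{eq:prop}), a link at $(U',V)$ is the vertex $\frac12C_L\,E(U')\bar E(V)$, with $\bar E$ contracted with the previous field. It is symmetric between the two sides, as it must be.

A ladder with $k$ links starts from an insertion at $U_0$ on line 1. At $V_1<\dots<V_k$ it moves to $U_1>\dots>U_k$, with $U_1<U_0$. It ends on an insertion at $V_{k+1}>V_k$ on line 2. The ends must lie in the strip, so $U_0<V_1+\beta$ and $V_{k+1}<U_k+\beta$. This traces the staircase of Fig.~\ref{fig:stair}.

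\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!12] (3,1)--(2.3,1)--(2.3,1.9)--(1.2,1.9)--(1.2,3.2)--(-1.25,0.75)--(0.75,-1.25)--cycle;
\draw[dashed] (0.75,-1.25)--(4.2,2.2) node[right] {$U-V=\beta$};
\draw[dashed] (-1.25,0.75)--(1.9,3.9) node[right] {$V-U=\beta$};
\draw[thick] (3,1)--(2.3,1)--(2.3,1.9)--(1.2,1.9)--(1.2,3.2);
\fill (2.3,1) circle (2pt) node[below left] {$(U_1,V_1)$};
\fill (1.2,1.9) circle (2pt) node[below left] {$(U_2,V_2)$};
\node at (0.3,0) {$S$};
\draw[->] (3.4,-1)--(4.3,-1) node[right] {$U$};
\draw[->] (3.4,-1)--(3.4,-0.1) node[above] {$V$};
\end{tikzpicture}
\caption{\label{fig:stair}A ladder with two links (dots), whose ends lie on the edges of the strip. The shaded region $S$ extends to $U,V\to-\infty$.}
\end{figure}

Eikonal gluons dress this ladder coherently. One at $(U,V)$ resolves the insertion, and sees the charge $C_{\rm in}$, if $U$ is smaller than the position that the insertion has reached at $V$. Otherwise it sees $C_{\rm out}$. The first case defines the region $S$, which is the strip minus the quadrants $\{U>U_j,\ V>V_j\}$ when the ends lie on the edges. Relative to the leading-power factor, the ladder has the weight
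\begin{equation}\label{eq:weight}
x^2\,T_1\cdot T_2\;dU_0\,dV_{k+1}\;2a(U_k,V_{k+1})\prod_{j=1}^kC_L\,a(U_{j-1},V_j)\,dU_j\,dV_j\;
e^{-(C_{\rm in}-C_{\rm out})\int_Sa\,dU\,dV}.
\end{equation}

We can now dispose of the two-parton operators. Define the excess of a factor as its number of logarithmic integrations minus twice its power of $\alpha_s$. A link has excess zero, and so at most has any one-loop evolution step that keeps the number of fields. A step from $E$ to two partons has at most $+1$, since it involves one resolution and two positions. Two-parton operators of twist two are quasi-partonic, so one-loop evolution cannot turn them back into $E$~\cite{BFLK,BMR}. This leaves three possibilities.
\begin{itemize}
\item They return to $E$ at two loops. This step has excess $-2$, for a net $-1$.
\item They are absorbed by a single $\bar E$. This costs one more power of $\alpha_s$ than Eq.~(\ref{eq:prop}), again for a net $-1$.
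\item Both sides turn into two partons, which are contracted with each other. The count alone gives zero. However, between the two rays $\langle F_{in}F_{j\bar n}\rangle$ is $O(\epsilon)$, and the quark propagator sandwiched between $\gamma\cdot n$ and $\gamma\cdot\bar n$ vanishes. Two more logarithms are lost.
\end{itemize}
In each case the contribution has fewer logarithms than Eq.~(\ref{eq:weight}).

Before turning to the cross section, we test Eq.~(\ref{eq:weight}) on an ordinary quark cusp. There $T_1\cdot T_2=-C_F$, $C_{\rm in}=C_{\rm out}$ and $C_L=C_A/2$. After removing the overall scale, the $2k+1$ remaining variables fill a simplex of side $2\beta$. The $x^2$ term of the cusp anomalous dimension is therefore
\begin{equation}\label{eq:cusp}
\frac{\alpha_sC_F}{\pi}\,x^2\sum_{k\ge0}\Big(\frac{\alpha_sC_A}{4\pi}\Big)^k\frac{(2\beta)^{2k+1}}{(2k+1)!}
=\frac{2\alpha_sC_F}{\pi}\,x^2\,\frac{\sinh\kappa\beta}{\kappa},\qquad \kappa^2=\frac{\alpha_sC_A}{\pi}.
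\end{equation}
In the exact result~\cite{GHKM}, with $\xi=\coth\beta=1+2x^2+\dots$, the highest powers of $\beta$ in the coefficients of $C_F(\alpha_s/\pi)^n$ for $n=1,2,3$ are
\begin{equation}
\xi\beta,\qquad \frac{C_A}{8}\,(\xi^2-\xi)\frac{(2\beta)^3}{3!},\qquad
\frac{C_A^2}{4}\Big(\frac58\xi-\frac{11}8\xi^2+\frac34\xi^3\Big)\frac{(2\beta)^5}{5!}.
\end{equation}
The remaining polylogarithms have fewer logarithms at order $x^2$. The $x^2$ terms are thus $2x^2\beta$ times $1$, $C_A\beta^2/6$ and $C_A^2\beta^4/120$, in agreement with Eq.~(\ref{eq:cusp}). This tests the strength of the link, the ordering, and the absence of other leading regions through three loops.

For the cross section, each side consists of a line and its conjugate. They are neutral outside the insertion and form an octet inside it, so
\begin{equation}
C_{\rm out}=0,\qquad C_{\rm in}=C_L=C_A .
\end{equation}
The outermost gluon on side 1 couples to opposite charges, $T_{1'}=-T_1$, in the amplitude and in its conjugate. The two terms cancel except for the $i0$ prescription, so this gluon must lie on the edge of the strip. One logarithm is lost at each end, whichever operator is involved. The outermost gluon cannot be a leading-power eikonal one: by colour conservation its colour factor would be $-T_1\cdot(T_1+T_{1'})$, which vanishes for a neutral pair.

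What survives follows from the exact field of line 1 at the point $-w\bar n$. It is proportional to $w\int du\,[u(w-xu\mp i0)]^{-2}$. This amounts to the replacement
\begin{equation}
dU_0\ \to\ \frac{d\tau}{2\tau^2(1-\tau\mp i0)^2},\qquad \tau=\frac{xu}{w}.
\end{equation}
For $\tau\ll1$, the first term of the expansion is the field of the null line and the second is $d\tau/\tau=dU_0$. The pole at $\tau=1$ gives an imaginary part $\pm i\pi$. In the difference of the two lines we must therefore set
\begin{equation}\label{eq:edge}
dU_0\ \to\ 2\pi i\,\delta(U_0-V_1-\beta)\,dU_0 ,
\end{equation}
and similarly on side 2. The common sign of the two factors drops out. This is just the retarded Coulomb field of the quark. At the distance $R=we^\beta/2$ it has magnitude $\bar E=2\alpha_0xR^{2\epsilon}$, which equals $2\pi x\cdot2a(V+\beta,V)$ to our accuracy.

For $k\ge2$, the use of Eq.~(\ref{eq:edge}) in the end links follows from Eq.~(\ref{eq:step}), applied from the opposite side with the Coulomb field as background. There is no $k=0$ term, since one gluon cannot lie on both edges. The coefficient of the $k=1$ term is fixed by the known two-loop result, and it agrees with the same rule. Indeed, Eqs.~(\ref{eq:weight}) and (\ref{eq:edge}) give $2\alpha_s^2C_Ax^2\,dU_1dV_1$ for $r$. Integrating across the strip gives $\gamma=4\alpha_s^2C_A\beta x^2$, which reproduces Eq.~(\ref{eq:dft}) in both sign and size.

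It remains to sum the ladders. We take $\epsilon>0$, so that the bare $r$ is ultraviolet finite, and call it $r_0$. Since $a(U,V)$ is a product of a function of $U$ and a function of $V$, the couplings can be regrouped:
\begin{equation}\label{eq:sum}
r_0=8\pi^2x^2\sum_{k\ge1}\int a(V_1+\beta,\,U_k+\beta)\prod_{j=1}^kC_A\,a(U_j,V_j)\,dU_j\,dV_j\;e^{-C_A\int_Sa\,dU\,dV}.
\end{equation}
Set $X=e^{\epsilon U}$, $Y=e^{\epsilon V}$ and $b=\epsilon\beta$. The strip becomes the wedge $e^{-b}<X/Y<e^b$, and
\begin{equation}
C_A\,a\,dU\,dV=\nu\,dX\,dY,\qquad \nu=\frac{C_A\alpha_0e^b}{2\pi\epsilon^2}.
\end{equation}

The links and the Sudakov factor have the same strength, which makes the sum elementary. Consider a Poisson process of intensity $\nu$ in the wedge. The product and the exponential in Eq.~(\ref{eq:sum}) give the probability density for a point at each link and no point in $S$. This is the distribution of the minimal points of the process, those with no other point at both smaller $X$ and smaller $Y$. In particular, $X_k$ and $Y_1$ are the smallest coordinates in the whole process. Hence
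\begin{equation}\label{eq:avg}
r_0=\frac{8\pi^2x^2\epsilon^2}{C_A}\;e^{2b}\,\nu\,\langle X_{\min}Y_{\min}\rangle .
\end{equation}

The average is the integral over $X,Y>0$ of the probability that $X_{\min}>X$ and $Y_{\min}>Y$. This probability is $e^{-\nu\Sigma}$, where $\Sigma$ is the area of the part of the wedge with $X'<X$ or $Y'<Y$:
\begin{equation}
\Sigma=\begin{cases}\frac12e^b(X^2+Y^2)-XY, & (X,Y)\text{ inside the wedge},\\[2pt]
\max(X,Y)^2\sinh b, & (X,Y)\text{ outside it}.\end{cases}
\end{equation}
Using $X/Y=e^\theta$ inside the wedge, and $\cos\varphi=e^{-b}$, we find
\begin{equation}
\nu\,\langle X_{\min}Y_{\min}\rangle=\frac{2}{e^{2b}-1}+\frac12\int_{-b}^{b}\frac{d\theta}{e^b\cosh\theta-1}=2\cot^2\varphi+\varphi\cot\varphi .
\end{equation}
Comparing with Eq.~(\ref{eq:H}), this gives
\begin{equation}\label{eq:bare}
r_0=\frac{8\pi^2x^2\epsilon^2}{C_A}\,H(\epsilon\beta).
\end{equation}

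The last step is to extract the $\overline{\rm MS}$ anomalous dimension. Introduce an infrared cutoff at a distance $L$, and let $\alpha_L=\alpha_s(1/L)$. The renormalised $r$ at $\mu=1/L$ is a power series $c(\alpha_L,\epsilon)$ whose coefficients are regular at $\epsilon=0$. The bare value is reached as $\mu\to\infty$, so Eq.~(\ref{eq:rg}) gives
\begin{equation}
r_0(L)=e^{-\lambda_1\alpha_L/2\epsilon}\,c(\alpha_L,\epsilon)+\frac1{2\epsilon}\int_0^{\alpha_L}\frac{d\alpha}{\alpha}\,\gamma(\alpha)\,e^{-\lambda_1\alpha/2\epsilon}.
\end{equation}
Put $\alpha_L=\epsilon A$ and expand in $\epsilon$. At each order the first term is a polynomial in $A$ times $e^{-\lambda_1A/2}$, and it vanishes as the cutoff is removed, $A\to\infty$. The same Sudakov factor damps the large distances in Eq.~(\ref{eq:sum}), so the limit can be taken order by order there as well. Writing $\gamma=\sum_n\gamma_n\alpha_s^n$, we obtain the identity of power series in $\epsilon$
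\begin{equation}
r_0=\frac1{2\epsilon}\sum_n(n-1)!\,\gamma_n\Big(\frac{2\epsilon}{\lambda_1}\Big)^n .
\end{equation}
Equating the coefficients of $\epsilon^{n-1}$ with those of Eq.~(\ref{eq:bare}) gives
\begin{equation}
\gamma_n=4C_A\,\beta x^2\,\frac{h_{n-2}}{(n-1)!}\Big(\frac{C_A\beta^2}{2\pi}\Big)^{n-2},
\end{equation}
which is Eq.~(\ref{eq:main}). The expansion of $H$ gives $h_0,\dots,h_5=1,\,2,\,\frac53,\,\frac45,\,\frac9{35},\,\frac4{63}$, and hence Eq.~(\ref{eq:series}).

The behaviour at large $\zeta$ follows from the representation
\begin{equation}
\zeta\,\Phi(\zeta)=\oint_{|b|=1}\frac{db}{2\pi i}\,b\,H(b)\,e^{\zeta/b}.
\end{equation}
For ${\rm Re}\,b>0$, the function $H-\frac\pi2e^b$ is analytic and bounded by a constant times $1/|1-e^{-2b}|$. For this part we move the right half of the contour onto the arc ${\rm Re}(1/b)=1/\zeta$, $|b|\ge1$. The factor $e^{\zeta/b}$ is then bounded on the whole contour, and the integral grows at most as a power of $\zeta$. The term $\frac\pi2e^b$ gives a Bessel function, so
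\begin{equation}
\Phi(\zeta)\simeq\frac\pi2\,I_2\big(2\sqrt\zeta\big),\qquad
\gamma\sim\Big(\frac{m^2}{\hat s}\Big)^{2-\sqrt{2\alpha_sC_A/\pi}},
\end{equation}
the latter up to powers of $\beta$, for $\alpha_s^{-1/2}\ll\beta\ll\alpha_s^{-1}$. The correction to the exponent is of order $\sqrt{\alpha_s}$, and is about $0.46$ at the Higgs mass.

We now return to the massive scheme. Using $d\sigma_1(\mu)$ of Eq.~(\ref{eq:fact}) for the heavy--heavy channel in the matched formula of Ref.~\cite{FGN} makes that channel finite at any order. The subtracted term is $O(x^2)$, so it changes neither the massless limit nor the $m^2/\hat s$ corrections. It multiplies the product of two $b$-PDFs of the four flavour scheme, and so drops out if the $b$-PDF is generated by the matching conditions alone.

The price is a dependence on the subtraction scale,
\begin{equation}
\frac{d}{d\ln\mu}\,d\sigma_1=-\gamma\,d\sigma_T .
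\end{equation}
A fitted PDF cannot absorb it, because $\gamma$ is not a product of functions of the two quark rapidities. It is compensated by the colour correlation $r$ between the two hadrons. As an example, take $b\bar b\to H$ with $m=4.75$~GeV, $\sqrt{\hat s}=125$~GeV and $\alpha_s=0.113$. Then $\beta\simeq6.5$, $\zeta\simeq2.3$ and $\Phi\simeq5.3$, so the two-loop term supplies only a fifth of the leading-logarithmic sum. Even so, $C_F\gamma\simeq1.5\times10^{-5}$.

In conclusion, we have obtained the uncancelled soft divergence of massive quark collisions at all loop orders, to leading-logarithmic accuracy at high energy. Higher orders enhance it substantially and weaken its power suppression, but for bottom quarks at electroweak scales it remains negligible. The coefficients beyond the first in Eq.~(\ref{eq:series}) are predictions, which we have not compared with an independent fixed-order calculation of $\gamma$. Subleading logarithms remain to be computed, as do the finite two-loop terms needed for a numerical NNLO implementation of the scheme.

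\end{document}
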